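\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cZ}{\mathcal{Z}}

\title{A short proof of the lower bound on the number\\ of irregular pairs in the regularity lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Conlon and Fox proved that, for every $k$, some graph has at least $ck^2/\log^* k$ irregular pairs in each of its equitable partitions into $k$ parts. We give a short, self-contained proof of this theorem. The graph is assembled from a half-graph and binary codes, and the analysis consists of two counting lemmas and the choice of a median. The irregular pairs we find are as irregular as possible, in that each contains both a complete and an empty subpair of linear size. The same two lemmas also give a short proof of the wowzer-type lower bound of Conlon and Fox for the strong regularity lemma.
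\end{abstract}

\section{Introduction}

Szemer\'edi's regularity lemma \cite{Sz} divides the vertices of any graph into a bounded number of parts so that the edges between most pairs of parts are evenly spread. To make this precise, let $d(U,W)$ be the fraction of pairs in $U\times W$ which are edges. The pair $(U,W)$ is \emph{$(\epsilon,\delta)$-regular} if the densities $d(U',W')$, taken over all $U'\subset U$ and $W'\subset W$ with $|U'|\ge\delta|U|$ and $|W'|\ge\delta|W|$, lie in an open interval of length $\epsilon$. A partition into $k$ parts is \emph{equitable} if its part sizes differ by at most one. It is \emph{$(\epsilon,\delta,\eta)$-regular} if at most $\eta k^2$ ordered pairs of parts, possibly equal, fail to be $(\epsilon,\delta)$-regular. When all the parameters equal $\epsilon$, we speak of $\epsilon$-regular pairs and partitions.

The lemma says that every graph has an equitable $(\epsilon,\delta,\eta)$-regular partition with at most $M(\epsilon,\delta,\eta)$ parts. Define the tower function by $T(1)=2$ and $T(i+1)=2^{T(i)}$, and for $k\ge2$ let $\log^*k$ be the least $s$ with $k\le T(s)$. The usual proof gives $M(\epsilon,\delta,\eta)\le T(O(\epsilon^{-2}\delta^{-2}\eta^{-1}))$, and Gowers \cite{Go} showed that a tower of polynomial height cannot be avoided. Moshkovitz and Shapira \cite{MS} later found a short proof of such a bound, and Fox and Lov\'asz \cite{FL} determined the order of the height for one version of the lemma. All of these results require $\epsilon$ or $\delta$ to tend to zero.

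\subsection{The number of irregular pairs}

Suppose instead that $\epsilon$ and $\delta$ are fixed. The \emph{half-graph} has vertices $x_1,\dots,x_n,y_1,\dots,y_n$, with $x_i$ joined to $y_j$ when $i\le j$. Lov\'asz, Seymour and Trotter, and also Alon, Duke, Lefmann, R\"odl and Yuster \cite{ADLRY}, noticed that it forces irregular pairs, though only linearly many. Answering a question of Gowers, Conlon and Fox \cite[Theorem 1.1]{CF} found the correct order of magnitude.

\begin{theorem}\label{main}
There are absolute constants $c,\epsilon,\delta>0$ such that, for each $k\ge2$, there is a graph all of whose equitable partitions into $k$ parts have at least $ck^2/\log^*k$ pairs of distinct parts which are not $(\epsilon,\delta)$-regular. Moreover, $M(\epsilon,\delta,\eta)\ge T(\lfloor c/\eta\rfloor)$ for $0<\eta\le c$.
\end{theorem}

The proof in \cite{CF} is long and, to our knowledge, has remained the only one. Moshkovitz and Shapira \cite{MS} asked whether lower bounds of this kind, for weakened forms of the regularity lemma, have simple proofs. We give such a proof here.

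Conlon and Fox take $\epsilon=1/2$ and $\delta=2^{-500}$, and remark that $\epsilon$ may approach $1$ if $\delta$ and $c$ approach $0$. Our argument works for $\epsilon=1$ itself. A pair fails to be $(1,\delta)$-regular exactly when it contains both a complete and an empty subpair whose sides have relative size at least $\delta$, and then it is not $(\epsilon,\delta)$-regular for any $\epsilon\le1$. We deduce Theorem \ref{main} from the following statement, in which the parts may have any sizes.

\begin{theorem}\label{weighted}
For each positive integer $s$ there is a graph $G=(V,E)$ with $|V|\ge T(s)$ such that every partition of $V$ into at most $T(s)$ parts satisfies
\[
\sum |Z||Z'|\ \ge\ 2^{-27}\,\frac{|V|^2}{s},
\]
where the sum is over the ordered pairs of parts $(Z,Z')$ which are not $(1,2^{-19})$-regular.
\end{theorem}

Here is the idea. We cut a set $X$ into $O(s)$ blocks, and cut each block into cells at $s$ successively finer levels. Each pair of blocks receives a direction and a \emph{single} level $r$. The edges between the two blocks then make any partition irregular if it resolves the second block at level $r-1$ but does not resolve the first at level $r$. A half-graph attached to $X$ forces the partition to resolve most blocks at level $0$, while a partition with few parts resolves no block at level $s$. So most blocks have a first level at which they are unresolved. If $r$ is the median of these levels, then a constant fraction of the pairs of blocks with level $r$ give rise to irregular pairs.

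Several ingredients come from earlier work. Nested partitions of exponentially growing size, with a code linking each to the next, are due to Gowers \cite{Go}, and the double count in Lemma \ref{codelemma} is a version of one used in \cite{Go,CF,MS}. Using each level on only a random $O(1/s)$-fraction of the pairs is the idea of Conlon and Fox \cite{CF}. Garbe and Hladk\'y \cite{GH} place one-sided code graphs along the arcs of tournaments, as we do, and a one-sided refinement step also appears in \cite{MS2}. What is new is that the levels are assigned in advance to disjoint pairs of blocks, with a half-graph to make the partition respect the blocks. In \cite{CF} the levels are superimposed, and much of the proof goes into controlling how they interact and tracking parts from one level to the next. Here they do not interact, and only one level has to be examined.

\subsection{The strong regularity lemma}

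The \emph{mean square density} of a partition $\cZ$ of $V$ is $q(\cZ)=\sum_{Z,Z'\in\cZ}d(Z,Z')^2|Z||Z'|/|V|^2$. The strong regularity lemma of Alon, Fischer, Krivelevich and Szegedy \cite{AFKS} implies that, given $\epsilon>0$ and a decreasing function $f$, every graph has equitable partitions $\cA$ and $\cB$ of bounded size such that $\cB$ is $f(|\cA|)$-regular and $q(\cB)\le q(\cA)+\epsilon$. The other use of the construction in \cite{CF} is to show that the bound must be of wowzer type, that is, an iterated tower \cite[Theorem 1.2]{CF}. Kalyanasundaram and Shapira \cite{KS} independently proved a result of the same kind. Our lemmas recover this theorem too.

\begin{theorem}\label{strong}
Let $0<\epsilon<2^{-100}$ and let $f:\mathbb{N}\to(0,1)$ be decreasing with $f(1)\le2^{-100}\epsilon^6$. Put $t=\lceil2^{-20}\epsilon^{-1}\rceil$, $W_1=1$ and $W_{\ell+1}=T(\lceil2^{-70}\epsilon^5/f(W_\ell)\rceil)$. There is a graph in which any equitable partitions $\cA,\cB$ such that $\cB$ is $f(|\cA|)$-regular and $q(\cB)\le q(\cA)+\epsilon$ satisfy $|\cA|,|\cB|\ge W_{t+1}$.
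\end{theorem}

\medskip
\noindent{\bf Organization.} Section \ref{tools} contains two standard existence lemmas. In Section \ref{construction} we build the graph and prove Theorems \ref{main} and \ref{weighted}. Section \ref{strongsection}, which is not needed for these, proves Theorem \ref{strong}. We end with a few remarks. The constants have not been optimized.

\section{Tools}\label{tools}

The only outside result we use is Chernoff's inequality (see \cite[Appendix A]{AS}). If $S$ is binomial with $m$ trials and mean $\mu$, then $\mathbb{P}[S\le\mu-a]\le e^{-2a^2/m}$ for $a>0$, and $\mathbb{P}[S\le\mu/2]\le e^{-\mu/8}$. The first lemma is a form of the Gilbert--Varshamov bound.

\begin{lemma}\label{codes}
If $8$ divides $m$, there are $2^{m/8}$ words in $\{0,1\}^m$ any two of which differ in at least $m/4$ positions.
\end{lemma}

\begin{proof}
At most an $e^{-m/8}$-fraction of all words lie within distance $m/4$ of a given word. The words may therefore be chosen greedily.
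\end{proof}

\begin{lemma}\label{tournament}
Let $0<\gamma\le1/4$ and let $K,s$ be positive integers with $K\ge2^7\gamma^{-2}s$. There is a tournament on $K$ vertices, with arcs labelled by $1,\dots,s$, such that for each label $r$ and any two vertex sets $I,J$ of size at least $\gamma K$, not necessarily disjoint, at least $K$ arcs with label $r$ go from $I$ to $J$.
\end{lemma}

\begin{proof}
Direct and label the edges of the complete graph uniformly and independently at random. Fix $r$, $I$ and $J$. At least $|I|(|J|-1)/2\ge\gamma^2K^2/4$ edges have one end in $I$ and the other in $J$. Each becomes an arc from $I$ to $J$ with label $r$ with probability at least $1/(2s)$, so the number of such arcs dominates a binomial variable with mean at least $16K$. It is less than $K$ with probability at most $e^{-2K}$. As $s4^Ke^{-2K}<1$, the union bound completes the proof.
\end{proof}

\section{The construction}\label{construction}

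\subsection{Defining the graph}\label{defining}

Let $m_0=2^7$ and $m_i=2^{m_{i-1}/8}$. These are increasing powers of two, and induction from $m_1=2^{16}$ gives $m_i\ge2^{11}T(i)$ for $i\ge1$. For each $r\ge1$, fix $m_r$ words of length $m_{r-1}$ as in Lemma \ref{codes}.

Let $K=2^{11}s$ and let $n$ be a multiple of $Km_s$. The vertex set $V$ of $G$ is the union of $X=\{x_1,\dots,x_n\}$ and $Y=\{y_1,\dots,y_n\}$. Cut $X$ into $K$ equal intervals, called \emph{blocks}. For $0\le i\le s$, cut each block into $m_i$ equal intervals, called \emph{$i$-cells}. Take a labelled tournament on the set of blocks from Lemma \ref{tournament} with $\gamma=1/4$. The graph has two kinds of edges.
\begin{itemize}
\item Between $X$ and $Y$ we put the half-graph, joining $x_i$ to $y_j$ when $i\le j$.
\item For each arc $(A,B)$ with label $r$, we put the \emph{code graph of level $r$} from $A$ to $B$. That is, we join every vertex of the $a$th $r$-cell of $A$ to every vertex of the $b$th $(r-1)$-cell of $B$ whenever the $a$th word of length $m_{r-1}$ has a $1$ in position $b$.
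\end{itemize}
Say that a vertex \emph{separates} two vertices if it is adjacent to exactly one of them. We need two properties of the code graph, both immediate from the definition.
\begin{itemize}
\item[(a)] Vertices in the same $(r-1)$-cell of $B$ have the same neighbors in $A$.
\item[(b)] Any two vertices in different $r$-cells of $A$ are separated by at least $|B|/4$ vertices of $B$.
\end{itemize}

\subsection{Two sources of irregular pairs}

Fix $0<\delta\le\theta$ and a partition $\cZ$ of $V$, and write $Z(v)$ for the part containing $v$. An ordered pair of vertices $(u,v)$ is \emph{bad} if $(Z(u),Z(v))$ is not $(1,\delta)$-regular. When $\delta=2^{-19}$, the sum in Theorem \ref{weighted} is the number of bad pairs.

For $v\in X$, let $Z_i(v)$ be the intersection of $Z(v)$ with the $i$-cell containing $v$. Call $v$ \emph{$i$-heavy} if $|Z_i(v)|\ge\theta|Z(v)|$ and \emph{$i$-light} otherwise. Call $v$ \emph{anchored} if $|Z_0(v)|\ge2\theta|Z(v)|$. Anchored vertices are $0$-heavy, and $i$-light vertices are also $(i+1)$-light. Since a part has at most $1/\theta$ disjoint subsets of relative size at least $\theta$,
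\begin{equation}\label{fewheavy}
\text{at most $|\cZ|/\theta$ of the $i$-cells contain an $i$-heavy vertex.}
\end{equation}

The first lemma uses only the half-graph. Call $x_i$ \emph{extreme} if one of the sets $\{x_1,\dots,x_i\}$ and $\{x_i,\dots,x_n\}$ contains fewer than $3\theta|Z(x_i)|$ vertices of $Z(x_i)$, and define extreme vertices of $Y$ in the same way. A part $Z$ has at most $3\theta|Z|$ extreme vertices at each end of each of $X$ and $Y$, so there are at most $12\theta|V|=24\theta n$ in all.

\begin{lemma}\label{halflemma}
Suppose that the $0$-cells cut $X$ into $N$ equal intervals and that there are at most $\beta n^2$ bad pairs. Then at most $(24\theta+\beta N)n$ vertices of $X$ are not anchored.
\end{lemma}

\begin{proof}
Choose a $0$-cell uniformly at random, and then two independent uniform vertices $x_i,x_j$ in it. Both $i$ and $j$ are uniform on $\{1,\dots,n\}$, so the probability that $x_i$ or $y_j$ is extreme is at most $24\theta$. No value of $(i,j)$ has probability more than $N/n^2$, so $(x_i,y_j)$ is bad with probability at most $\beta N$. It remains to check that one of these two events occurs whenever $x_i$ is not anchored.

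Suppose that $x_i$ is not anchored and that neither $x_i$ nor $y_j$ is extreme. Then more than a $\theta$-fraction of $Z(x_i)$ lies in $X$ before the chosen cell, and more than a $\theta$-fraction lies in $X$ after it. The first of these sets is completely joined to $Z(y_j)\cap\{y_j,\dots,y_n\}$, and the second has no edges to $Z(y_j)\cap\{y_1,\dots,y_j\}$. Each of the last two sets is at least a $3\theta$-fraction of $Z(y_j)$, so $(x_i,y_j)$ is bad.
\end{proof}

The second lemma uses only one code graph.

\begin{lemma}\label{codelemma}
Let $(A,B)$ be an arc with label $r$. Suppose that at least $\rho|A|$ vertices of $A$ are both anchored and $r$-light, and that at most $|B|/8$ vertices of $B$ are $(r-1)$-light. Then at least a $(\rho/16-\delta/\theta)$-fraction of the pairs in $A\times B$ are bad.
\end{lemma}

\begin{proof}
Choose $u\in A$ and $v\in B$ uniformly and independently, and then choose $u'$ uniformly from $S=Z_0(u)$. Let $F$ be the event that $u$ is anchored, $v$ is $(r-1)$-heavy, and $v$ separates $u$ and $u'$.

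If $u$ is anchored and $r$-light, then $|Z_r(u)|<|S|/2$, so with probability at least $1/2$ the vertices $u$ and $u'$ are in different $r$-cells. In that case, by (b), at least $|B|/4-|B|/8$ choices of $v$ are $(r-1)$-heavy and separate them. Hence $\mathbb{P}[F]\ge\rho/16$.

Now condition on $S$ and $v$. This determines whether $u$ is anchored and whether $(u,v)$ is bad, and it leaves $u$ and $u'$ independent and uniform in $S$. Suppose that $u$ is anchored, $v$ is $(r-1)$-heavy and $(u,v)$ is not bad. By (a), the set $Z_{r-1}(v)$ is completely joined to the neighbors of $v$ in $S$ and has no edges to the rest of $S$. As $|Z_{r-1}(v)|\ge\delta|Z(v)|$, one of these two subsets of $S$ must have size less than $\delta|Z(u)|\le\delta|S|/(2\theta)$. So $v$ separates $u$ and $u'$ with probability at most $\delta/\theta$. It follows that $\mathbb{P}[F]\le\mathbb{P}[(u,v)\text{ is bad}]+\delta/\theta$, and the lemma follows on comparing the two bounds.
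\end{proof}

\subsection{Proofs of Theorems \ref{weighted} and \ref{main}}

\begin{proof}[Proof of Theorem \ref{weighted}]
Let $\theta=2^{-10}$ and $\delta=2^{-19}$. Suppose that $|\cZ|\le T(s)$ and that the number of bad pairs is less than $2^{-27}|V|^2/s=2^{-14}n^2/K$. By Lemma \ref{halflemma} with $N=2^7K$, the fraction of $X$ which is not anchored is at most $24\theta+2^{-7}=1/32$. Call a block \emph{good} if at most $1/16$ of its vertices are not anchored. At least $K/2$ blocks are good.

Define the \emph{depth} of a good block to be the least $i$ such that more than $1/8$ of its vertices are $i$-light. The depth is at least $1$, since anchored vertices are $0$-heavy. It exists and is at most $s$, since by (\ref{fewheavy}) at most $2^{10}T(s)\le m_s/2$ of the block's $s$-cells contain an $s$-heavy vertex.

Let $r$ be a median of the depths. The set $I$ of good blocks of depth at most $r$ and the set $J$ of good blocks of depth at least $r$ each have size at least $K/4$. So at least $K$ arcs with label $r$ go from $I$ to $J$. Each of them satisfies the hypotheses of Lemma \ref{codelemma} with $\rho=1/8-1/16=1/16$, and so contributes at least $(2^{-8}-2^{-9})(n/K)^2$ bad pairs. This gives at least $2^{-9}n^2/K$ bad pairs, a contradiction.
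\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\epsilon=1$, $\delta=2^{-19}$ and $c=2^{-66}$. In an equitable partition of the graph of Theorem \ref{weighted} into $k\le T(s)$ parts, each part has size at most $2|V|/k$, so at least $2^{-29}k^2/s$ ordered pairs of parts are irregular. Taking $s=\lfloor c/\eta\rfloor$ gives the bound on $M(\epsilon,\delta,\eta)$.

For the first assertion, take $s=\log^*k$. At most $k$ of the irregular pairs consist of two equal parts, so for $k\ge2^{33}$ at least $2^{-31}k^2/\log^*k$ unordered pairs of distinct parts are irregular. For $2\le k<2^{33}$ we need only one such pair, and we use the path on $2k$ vertices. All parts then have size two, some two of them have an edge between them, and these two are not completely joined.
\end{proof}

\section{Lower bound for the strong regularity lemma}\label{strongsection}

In this section we prove Theorem \ref{strong}. As in \cite{CF}, the graph has $t$ stages, and we show that $\cB$ gains mean square density from a stage which is too fine for $\cA$. Once again, we keep the stages on disjoint sets of pairs.

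\subsection{Defining the graph}

We need the codes to have one more property, which holds if they are chosen to be linear. For $m=2^j\ge2^7$, start from the space of the $m$ linear functions on $\mathbb{F}_2^j$, viewed as words of length $m$. Its nonzero words have weight $m/2$. While the space has fewer than $2^{m/8}$ words, the proof of Lemma \ref{codes} supplies a word at distance more than $m/4$ from all of them, and we add it as a new generator. The final space satisfies Lemma \ref{codes}. The sum of any two distinct coordinates is a nonzero linear functional on it, so the code graph of level $r$ from $A$ to $B$ now also satisfies the following.
\begin{itemize}
\item[(c)] Any two vertices in different $(r-1)$-cells of $B$ are separated by exactly $|A|/2$ vertices of $A$.
\end{itemize}

For $1\le\ell\le t$, put
\[
\eta_\ell=f(W_\ell),\qquad h_\ell=\lceil2^{-70}\epsilon^5/\eta_\ell\rceil,\qquad s_\ell=\lceil h_\ell/\epsilon\rceil,\qquad K_\ell=\lceil2^8\epsilon^{-2}s_\ell\rceil.
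\]
By induction, $W_\ell$ is nondecreasing, so $\eta_\ell$ is nonincreasing. Also $W_{\ell+1}=T(h_\ell)\ge h_\ell\ge1/\epsilon$ and $K_\ell\eta_\ell\le2^{-59}\epsilon^2$. Let $p=\lfloor2^{-8}\epsilon^{-1/2}\rfloor$, so that $\binom p2\ge t$, and let $n$ be divisible by every $pK_\ell m_{s_\ell}$.

Begin with the half-graph between $X$ and $Y$, and cut $X$ into $p$ equal intervals, called \emph{classes}. Assign to each stage $\ell=1,\dots,t$ its own pair of distinct classes. For stage $\ell$, cut both of its classes into $K_\ell$ blocks, with cells as before. Apply Lemma \ref{tournament} to these $2K_\ell$ blocks with $s_\ell$ labels and $\gamma=\epsilon/2$, and keep only the arcs which run between the two classes. Rename the labels in order of increasing frequency, so that at most a $2\epsilon$-fraction of these arcs have label at most $h_\ell+1$. Put the corresponding code graph on each arc.

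The pairs of vertices between the two classes of a stage form a fraction $\kappa=1/(2p^2)\ge2^{15}\epsilon$ of $V\times V$, and $t\kappa\le1$. From now on $\theta=\epsilon^2$, and cells, heavy vertices and anchored vertices refer to the stage under discussion.

\begin{lemma}\label{resolved}
If $\cB$ is an equitable $\eta_\ell$-regular partition, then at most a $3\epsilon$-fraction of each class of stage $\ell$ is $s_\ell$-light. In particular, $|\cB|\ge W_{\ell+1}$.
\end{lemma}

\begin{proof}
Take $\cZ=\cB$ and $\delta=\eta_\ell$, and write $K=K_\ell$. There are at most $4\delta|V|^2=16\delta n^2$ bad pairs. Lemma \ref{halflemma} with $N=2^7pK$ shows that the fraction of either class which is not anchored is at most $p(24\theta+2^{11}pK\delta)\le\epsilon$.

If the first claim fails, let $r\ge1$ be least such that more than a $3\epsilon$-fraction of one of the two classes is $r$-light. In that class, at least $\epsilon K$ blocks have at least an $\epsilon$-fraction of their vertices anchored and $r$-light. In the other class, at least $K/2$ blocks have at most $1/8$ of their vertices $(r-1)$-light. At least $K$ arcs with label $r$ go from the first set of blocks to the second. By Lemma \ref{codelemma}, the number of bad pairs is at least
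\[
K\cdot\frac{\epsilon}{32}\Big(\frac{n}{pK}\Big)^2\ge\frac{2^{11}\epsilon^2n^2}{K}>16\delta n^2,
\]
a contradiction. Finally, (\ref{fewheavy}) gives $|\cB|\ge\theta Km_{s_\ell}/2\ge T(s_\ell)\ge W_{\ell+1}$.
\end{proof}

\subsection{Comparing mean square densities}

For a partition $\cZ$, write $d_{uv}=d(Z(u),Z(v))$, and let $G_{uv}$ be $1$ if $uv$ is an edge and $0$ otherwise. Averaging over $(u,v)\in V\times V$, define
\[
\Delta(\cZ)=\mathbb{E}\big[(G_{uv}-d_{uv})^2\big]=\mathbb{E}\big[d_{uv}(1-d_{uv})\big]=d(V,V)-q(\cZ).
\]

\begin{lemma}\label{fine}
If $\cB$ is an equitable $\eta_\ell$-regular partition, then $\Delta(\cB)\le(t-\ell)\kappa/4+8\epsilon$.
\end{lemma}

\begin{proof}
The pairs in stages $\ell+1,\dots,t$ contribute at most $(t-\ell)\kappa/4$, and pairs whose parts are not $\eta_\ell$-regular contribute at most $4\eta_\ell$. Call $(u,v)$ \emph{settled} if $(Z(u),Z(v))$ has a complete or empty subpair whose sides have relative size at least $\theta$. If $(u,v)$ is settled and its parts are $\eta_\ell$-regular, then $d_{uv}(1-d_{uv})\le\eta_\ell$. It is therefore enough to show that the unsettled pairs outside stages $\ell+1,\dots,t$ form at most a $7\epsilon$-fraction of $V\times V$.

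A pair in a stage $j\le\ell$ is settled if both its vertices are $s_j$-heavy. As $\cB$ is also $\eta_j$-regular, Lemma \ref{resolved} shows that this excludes at most a $6\epsilon$-fraction of the pairs in each such stage.

A pair with a vertex in $Y$ is settled if neither of its vertices is extreme. A pair in $X\times X$ which is in no stage is settled if, for both of its vertices $v$, at least a $\theta$-fraction of $Z(v)$ lies in the class of $v$. These two conditions exclude at most $(12+p)\theta|V|$ vertices, and hence at most an $\epsilon$-fraction of all pairs.
\end{proof}

\begin{lemma}\label{coarse}
If $1\le\ell\le t$ and $|\cA|\le W_{\ell+1}$, then $\Delta(\cA)\ge(t-\ell+1)\kappa/4-\epsilon$.
\end{lemma}

\begin{proof}
Let $(A,B)$ be an arc of a stage $j\ge\ell$ with label $r\ge h_j+2$. Then $m_{r-1}\ge2^{W_{j+1}}\ge|\cA|/\epsilon$. Let $S$ be a nonempty intersection of $B$ with a part of $\cA$. For fixed $u\in A$, the value $d_{uv}$ is constant over $v\in S$. So the mean of $(G_{uv}-d_{uv})^2$ over $v\in S$ is at least the variance of $G_{uv}$, which is half the probability that $u$ separates two independent uniform vertices of $S$. Two such vertices share an $(r-1)$-cell with probability at most $|B|/(m_{r-1}|S|)$. By (c), the mean over $A\times S$ is therefore at least $\frac14\big(1-|B|/(m_{r-1}|S|)\big)$.

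Averaging over $S$ with weights $|S|/|B|$, the mean over $A\times B$ is at least $\frac14(1-|\cA|/m_{r-1})\ge(1-\epsilon)/4$, and the same holds for $B\times A$. This applies to all but a $2\epsilon$-fraction of the arcs in each of the stages $\ell,\dots,t$. Since $t\kappa\le1$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{strong}]
Suppose that $W_\ell\le|\cA|<W_{\ell+1}$ for some $\ell\le t$. Then $\cB$ is $\eta_\ell$-regular, and Lemmas \ref{fine} and \ref{coarse} give
\[
q(\cB)-q(\cA)=\Delta(\cA)-\Delta(\cB)\ge\kappa/4-9\epsilon>\epsilon,
\]
a contradiction. Thus $|\cA|\ge W_{t+1}$. It follows that $\cB$ is $\eta_t$-regular, and Lemma \ref{resolved} gives $|\cB|\ge W_{t+1}$.
\end{proof}

\section{Concluding remarks}

\begin{itemize}
\item {\bf Where the tower height comes from}

The two halves of the argument have the same cost. The half-graph resolves $K$ blocks as long as $\eta$ is a small multiple of $1/K$, and a tournament on $K$ vertices has room for a small multiple of $K$ labels, each occurring between any two large sets. This is why the height is linear in $1/\eta$, matching the upper bound for fixed $\epsilon$ and $\delta$.

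\item {\bf Other ranges of the parameters}

Theorem \ref{main} contains the bound $M(\epsilon,\epsilon,\epsilon)\ge T(\Omega(1/\epsilon))$, so Sections \ref{tools} and \ref{construction} also give a short proof that the regularity lemma needs a tower of polynomial height. They do not give the height $\Omega(\epsilon^{-2})$ of Fox and Lov\'asz \cite{FL}, which relies on superimposing many small changes of density. Nor do they cover the range treated by Gowers \cite{Go} in which $\delta$ is small and almost all pairs may be irregular.
\end{itemize}

\end{document}
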